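# Five-wave instability of two interacting wave trains in shallow water

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two weakly nonlinear wave trains, of wave numbers $k_1<k_2$ and amplitudes $a_1,a_2$, travelling in the same direction in shallow water. For a class of equations that includes the Benjamin–Bona–Mahony (BBM) and Whitham equations we prove, without any envelope approximation, that almost every pair of long waves is linearly unstable. The growth rate is explicit and proportional to $a_1a_2^2$. For commensurate wave numbers the instability is also nonlinear. For the BBM equation, where either train alone is spectrally stable, we construct the unstable two-phase waves as exact solutions.

---

Coastal wave records often show a swell and a wind sea as separate spectral peaks [1], and in flume experiments with such spectra the high-frequency peak decays [2]. Onorato, Ambrosi, Osborne and Serio [3] proposed that two wave trains, each stable by itself, may become unstable when they travel together. They reduced the Korteweg–de Vries (KdV) equation to two coupled nonlinear Schrödinger equations and found a band of growing perturbations. At vanishing amplitude, however, the branches of their dispersion relation that belong to different carriers meet, away from the origin, only at the perturbation wave numbers $k_2\mp k_1$. These lie outside the range of an envelope description. Moreover, the periodic multiphase waves of KdV are orbitally stable under subharmonic perturbations [4], and cnoidal waves are nonlinearly stable under localized ones [5]. The envelope calculation therefore does not establish an instability of a shallow water equation.

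In this paper we show that the proposed phenomenon does occur, through a different mechanism, once the equation departs from integrability. A five-wave resonance couples the two carriers to two side bands. We compute its coefficient, construct a growing solution of the full linearized equation, and pass to nonlinear instability. We then construct the underlying waves for the BBM equation [6], which has the same formal accuracy as KdV. The results are collected in a theorem after the derivation.

We measure distance in units of $h/\sqrt6$, elevation in units of $2h/3$ and velocity in units of $\sqrt{gh}$, where $h$ is the depth. The equations considered are

$$\eta_t+\partial_x\big[c(D)\eta+b(D)f(\eta)\big]=0,\qquad D=-i\partial_x. \tag{1}$$

The phase speed $c(\zeta)$ is even, real analytic and polynomially bounded, $b=(1+\beta\zeta^2)^{-1}$ with $\beta\ge0$, and $f$ is real and entire. Near the origin,

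$$c=1-\zeta^2+c_4\zeta^4+c_6\zeta^6+\dots,\qquad b=1+b_2\zeta^2+b_4\zeta^4+\dots,$$

$$f=\tfrac12\eta^2+\tfrac16f_3\eta^3+\tfrac1{24}f_4\eta^4+\dots$$

With $f=\eta^2/2$ one obtains KdV for $c=1-\zeta^2$, $b=1$; BBM for $c=b=(1+\zeta^2)^{-1}$; and the Whitham equation [7] for $c^2=\tanh(\sqrt6\zeta)/(\sqrt6\zeta)$, $b=1$. We write

$$\Omega(\zeta)=\zeta c(\zeta),\qquad J(\zeta)=\zeta b(\zeta),\qquad G(\zeta,\omega)=\frac{J(\zeta)}{\omega-\Omega(\zeta)}.$$

Two interacting trains are described by a smooth, real *two-phase wave*

$$\eta=U(\theta)=a_1\cos\theta_1+a_2\cos\theta_2+\sum_{|n|\ge2}U_ne^{in\cdot\theta},\qquad \theta_i=k_ix-\omega_it, \tag{2}$$

where $n\in\mathbb Z^2$ and $|n|=|n_1|+|n_2|$. Its Fourier coefficients satisfy

$$\big(n\cdot\omega-\Omega(n\cdot k)\big)U_n=J(n\cdot k)\,f(U)_n. \tag{3}$$

Weak nonlinearity means that the first harmonics are ordered as in a Stokes expansion. Precisely, for a fixed $M$ and small $\epsilon$,

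$$\frac{\epsilon}{M}\le a_i\le\epsilon,\qquad \|U\|_\epsilon:=\sum_n(1+|n|)\,\epsilon^{-\min(|n|,4)}|U_n|\le M. \tag{4}$$

This norm is submultiplicative. Hence $V=f'(U)$ satisfies $\|V\|_\epsilon\le C$. Since $U_0=0$, also $V_0=O(\epsilon^2)$, and so $\sum(1+|n|)|V_n|=O(\epsilon)$. For $|n|=1$ we have $f(U)_n=O(\epsilon^3)$, and (3) gives $\omega_i=\Omega(k_i)+O(\epsilon^2)$.

We first locate the resonance. Take $\kappa$ so small that $\Omega''<0<\Omega'$ on $(0,2\kappa]$. Let $0<k_1<k_2<\kappa$, and put $r=k_1/k_2$ and $m=(-1,2)$. We look for $p>q>0$ with

$$2k_2=k_1+p+q,\qquad 2\Omega(k_2)=\Omega(k_1)+\Omega(p)+\Omega(q). \tag{5}$$

As $p$ runs from $m\cdot k/2$ to $m\cdot k$, the sum $\Omega(p)+\Omega(q)$ decreases strictly from $2\Omega(k_2-k_1/2)$ to $\Omega(2k_2-k_1)$. The last value is below $2\Omega(k_2)-\Omega(k_1)$ by concavity. The first is above it, because

$$\Omega(k_2)-\Omega(k_2-k_1/2)<\Omega(k_1)-\Omega(k_1/2)<\Omega(k_1)/2.$$

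Thus (5) has exactly one solution for every pair of carriers.

The same argument applies to the rescaled frequency $[\Omega(k_2\zeta)-k_2\zeta]/k_2^3$, which equals $-\zeta^3$ at $k_2=0$. Therefore $\hat p=p/k_2$ and $\hat q=q/k_2$ are analytic in $(r,k_2)$ up to $k_2=0$, where

$$\hat p+\hat q=2-r,\qquad \hat p\hat q=\frac{2(1-r)^2}{2-r}. \tag{6}$$

We call the pair $(k_1,k_2)$ *admissible* if

$$\Omega(p+n\cdot k)-\Omega(p)-n_1\Omega(k_1)-n_2\Omega(k_2)\neq0 \tag{7}$$

for every $n\ne0,-m$ in the strip $|n\cdot k|\le5k_2$. In that strip the left side equals $-n_1k_1[c(k_1)-c(k_2)]+O(k_2^3)$, so it grows linearly with $|n|$. For $r$ in a compact subset of $(0,1)$, only finitely many $n$ can violate (7), uniformly as $k_2\to0$.

None of the expressions (7) vanishes identically. To see this, take $r$ rational and let $k_2\to0$. By (6), the numbers $X=(2-r)/r>1$ and $Y=X(\hat p-\hat q)/r$ satisfy $Y^2=X^3+X^2-X$. This elliptic curve has rank zero, and its finite rational points have $X=0,\pm1$ (curve 20A2 in [8]). Hence $\hat p$ is a quadratic irrational. After division by $k_2^3$, equality in (7) becomes

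$$3s\hat p^2+3s^2\hat p+s^3=n_1r^3+n_2,\qquad s=n_1r+n_2.$$

This relation must be trivial or a multiple of the minimal polynomial of $\hat p$, which forces $n=0$ or $n=-m$. The admissible pairs thus form an open set of full measure. For each rational $r$, all sufficiently small $k_2$ are admissible.

We next compute the interaction coefficient. Let $l_1,\dots,l_5$ satisfy $\sum l_i=\sum\Omega(l_i)=0$, and put $G_{ij}=G(l_i+l_j,\Omega(l_i)+\Omega(l_j))$. Start from four linear waves $l_1,\dots,l_4$ of unit amplitude and iterate

$$\eta=\eta_{\rm lin}+Gf(\eta). \tag{8}$$

Since $G(-\zeta,-\omega)=G(\zeta,\omega)$, the bound harmonics are $\eta_{12}=G_{12}$ and $\eta_{123}=G_{45}(G_{12}+G_{13}+G_{23}+f_3)$, with their permutations. The part of $f(\eta)$ that is linear in each of the four waves is

$$\sum\eta_{123}+\sum\eta_{12}\eta_{34}+f_3\sum\eta_{12}+f_4,$$

with four, three and six terms in the sums. It equals

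$$T=f_4+f_3\sum G_{ij}+\sum G_{ij}G_{i'j'}, \tag{9}$$

where the sums run over the ten pairs and the fifteen choices of two disjoint pairs. From now on $l=(k_2,k_2,-k_1,-q,-p)$. No denominator vanishes, because strict concavity excludes three-wave resonances.

To evaluate $T$ for long waves, write $S=l_i+l_j$, $Q=l_i^2+l_il_j+l_j^2$ and $\alpha=5c_4/3$. Then

$$\Omega(l_i)+\Omega(l_j)-\Omega(S)=3l_il_jS\big(1-\alpha Q-\tfrac73c_6Q^2+\dots\big).$$

Therefore $3l_il_jG_{ij}=1+F_2+F_4+\dots$ is analytic, with

$$F_2=\alpha Q+b_2S^2=\alpha_1(l_i^2+l_j^2)+\alpha_2l_il_j,\qquad \alpha_1=\alpha+b_2,\quad \alpha_2=\alpha+2b_2,$$

$$F_4=(\alpha^2+\tfrac73c_6)Q^2+\alpha b_2QS^2+b_4S^4.$$

Let $e_j$ be the elementary symmetric polynomials of the $l_i$. Since $e_1=0$, every odd symmetric analytic function has the form $e_3A+e_5B$ with $A,B$ even and analytic. This applies to $e_5T$. It also applies to $\sum\Omega(l_i)$, whose vanishing gives $e_3=(\alpha+O(k_2^2))e_5$. Write $\simeq$ for equality up to $O(k_2^2e_5)$. Then $e_2e_3\simeq0$, and terms of degree above five can be dropped.

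The monomial symmetric functions, labelled by their exponents, satisfy

$$[3]=-[21]=3e_3,\qquad [5]\simeq[221]\simeq5e_5,\qquad [41]\simeq[32]\simeq[2111]\simeq-5e_5.$$

Summing over pairs, we find $\sum SQ=6e_3$, $\sum S^3=3e_3$ and

$$\sum SQ^2\simeq-20e_5,\qquad \sum S^3Q\simeq-35e_5,\qquad \sum S^5\simeq-55e_5.$$

The two sums in (9) are then

$$3e_5\sum G_{ij}\simeq e_3+\alpha_1[2111]+10\alpha_2e_5\simeq(6\alpha+15b_2)e_5,$$

$$\begin{aligned}9e_5\sum G_{ij}G_{i'j'}&\simeq-\sum S(F_2+F_4)+2\alpha_1^2[221]+3\alpha_1\alpha_2[2111]+15\alpha_2^2e_5\\&\simeq\big(24\alpha^2+\tfrac{140}3c_6+67\alpha b_2+40b_2^2+55b_4\big)e_5.\end{aligned}$$

Hence $T=T_0+O(k_2^2)$, uniformly in $0<r<1$, where

$$T_0=f_4+\tfrac53f_3(2c_4+3b_2)+\tfrac5{27}\big(40c_4^2+28c_6+67c_4b_2+24b_2^2+33b_4\big). \tag{10}$$

For BBM, $c_4=b_4=1$ and $c_6=b_2=-1$, so $T_0=10/27$. For the Whitham equation, $c_4=19/10$ and $c_6=-55/14$, so $T_0=172/27$. For KdV with a general nonlinearity, $T_0=f_4$. The coefficient vanishes for the integrable KdV, Gardner and intermediate long wave equations (the last has $c_4=1/15$, $c_6=-2/315$, $b=1$). We assume $T_0\neq0$, and decrease $\kappa$ so that $T\ne0$ for all pairs.

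Several of these ingredients have a history. With $\eta=6u$, the number $108\,T_0$ is exactly the obstacle $\mu_1^{(2)}$ to asymptotic integrability in Proposition 3.1 of Hiraoka and Kodama [9], which gives an independent check of (10). Kodama related this obstacle to inelastic soliton collisions [10]. Five-wave interactions in deep water were studied by McLean [11] and by Dyachenko, Lvov and Zakharov [12], and the stability of bichromatic deep-water waves by Leblanc [13]. The role of colliding modes of opposite signature goes back, for water waves, to MacKay and Saffman [14]; see [15,16] for recent work on single periodic waves. For two phases the Floquet frequencies can be dense on the real axis, so the perturbation theory of isolated eigenvalues does not apply. Below we use the signature itself to control the remaining modes.

We now turn to the linear stability problem,

$$v_t+\partial_x\big[c(D)v+b(D)(Vv)\big]=0. \tag{11}$$

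A Floquet mode $v=e^{i(\xi x-\nu t)}\sum\phi_ne^{in\cdot\theta}$ must satisfy

$$(\nu-E_n)\phi_n=J_n(V\phi)_n,\qquad E_n=\Omega(\xi+n\cdot k)-n\cdot\omega,\quad J_n=J(\xi+n\cdot k), \tag{12}$$

where $V$ acts by convolution. We call $\sum|\phi_n|^2/|J_n|$ the action of the mode, with $\phi_n=0$ wherever $J_n=0$.

Let the pair be admissible. Divide $\mathbb Z^2$ into the side bands $P=\{0,-m\}$, the rest $R$ of the strip, and the half-planes $H_\pm=\{\pm n\cdot k>5k_2\}$. For real $\xi$ near $p$, we have $\pm J_n>0$ on $H_\pm$. We first truncate (12) to $|n|\le N$. All estimates are uniform in large $N$ and on compact sets of admissible pairs.

By (7) and its linear growth, $|\nu-E_n|\ge1/C$ on $R$ when $\epsilon$ is small and $(\xi,\nu)$ lies in a fixed complex neighbourhood of $(p,\Omega(p))$. Let $\mathsf G$ be the diagonal matrix equal to $J_n/(\nu-E_n)$ on $R$ and to zero elsewhere. Eliminating the modes in $R$ replaces $V$ by

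$$\widetilde V=V+V\mathsf GV+V\mathsf GV\mathsf GV+\dots$$

The $j$-th term is dominated entrywise by a convolution kernel whose $\|\cdot\|_\epsilon$ norm is at most $\min\big(C^j,\epsilon^{-4}(C\epsilon)^j\big)$. Thus $\widetilde V$ is dominated by a kernel of norm $O(1)$. For real $\xi$ put $\phi_n=|J_n|^{1/2}z_n$ and $W=|J|^{1/2}\widetilde V|J|^{1/2}$. The remaining equations are

$$(\nu-E_n)z_n=\operatorname{sgn}(J_n)\,(Wz)_n,\qquad n\in P\cup H_+\cup H_-. \tag{13}$$

The matrix $W$ has three properties.

(a) *It is almost Hermitian: $\|W-W^*\|\le C\epsilon^2|\operatorname{Im}\nu|$.* The term coming from $V$ is Hermitian. The rest has norm $O(\epsilon^2)$, since $|J_n|\le C(1+|n-n'|)$ for $n'\in R$. It is analytic in $\nu$ and Hermitian for real $\nu$, so Cauchy's estimate gives the bound.

(b) *The blocks joining two different sets among $P,H_+,H_-$ have norm $O(\epsilon^4)$.* If $n$ and $n'$ lie in different sets, then $|n-n'|\ge4$ and $|J_n|,|J_{n'}|\le C|n-n'|$. Young's inequality, applied to the dominating kernel, gives the bound.

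(c) *If $\xi-p$ and $\nu-\Omega(p)$ are $O(\epsilon^2)$, the block on $P$ is*

$$\begin{pmatrix}w_+&\gamma\\ \gamma&w_-\end{pmatrix}+O(\epsilon^4),\qquad \gamma=\frac{T}{16}\sqrt{J(p)J(q)}\;a_1a_2^2,$$

*with real constants $w_\pm=O(\epsilon^2)$.* The entries are $O(\epsilon^2)$ throughout the fixed neighbourhood. By Cauchy's estimate they can be evaluated at $(p,\Omega(p))$, where the block is Hermitian, with error $O(\epsilon^4)$. The truncation also changes them by $O(\epsilon^4)$ at most.

It remains to identify $\widetilde V_{0,-m}$. Since $|m|=3$, only the decompositions of $m=(0,1)+(0,1)+(-1,0)$ without cancellation contribute at order $\epsilon^3$. In these we express $U_{(0,2)}$, $U_{(-1,1)}$ and $U_m$ by (3) and replace $\omega_i$ by $\Omega(k_i)$. The result is the iteration (8) for the waves $k_2,k_2,-k_1,-q$, with amplitudes $a_2/2,a_2/2,a_1/2,1$. A factor $1/2$ accounts for the two equal waves, so $\widetilde V_{0,-m}=Ta_1a_2^2/16+O(\epsilon^4)$.

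By (a) and (b), every $z$ supported on $H_+\cup H_-$ satisfies

$$\operatorname{Im}\big\langle(\nu-E-\operatorname{sgn}(J)W)z,z\big\rangle\ge\big[(1-C\epsilon^2)\operatorname{Im}\nu-C\epsilon^4\big]\|z\|^2$$

when $\operatorname{Im}\nu>0$. If $\operatorname{Im}\nu$ is of exact order $\epsilon^3$, this block has an inverse of norm $O(\epsilon^{-3})$, however many resonances it contains. The components on $H_\pm$ are then $O(\epsilon)$ times those on $P$. Eliminating them changes the block on $P$ by an analytic term $O(\epsilon^5)$.

Put $\nu_+=E_0+w_+$ and $\nu_-=E_{-m}-w_-$. For such $\nu$, with $\nu-\nu_\pm=O(\epsilon^3)$, the solvability condition of (13) is the dispersion relation

$$(\nu-\nu_+)(\nu-\nu_-)+\sigma^2=O(\epsilon^7),\qquad \sigma=\frac{|T|}{16}\sqrt{J(p)J(q)}\;a_1a_2^2. \tag{14}$$

The detuning $\nu_+-\nu_-$ is $O(\epsilon^2)$ at $\xi=p$, and its derivative there is $\Omega'(p)-\Omega'(q)\ne0$. It therefore vanishes at some $\xi_*=p+O(\epsilon^2)$. Fix $y_0<1$ and take

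$$\xi=\xi_*+\frac{2y\sigma}{\Omega'(q)-\Omega'(p)},\qquad |y|\le y_0. \tag{15}$$

The quadratic in (14) has a root with imaginary part $\sigma\sqrt{1-y^2}+O(\epsilon^5)$. On a circle of radius $C'\epsilon^4$ about this root, with $C'$ large, the quadratic dominates the remainder. Rouché's theorem gives an eigenvalue with

$$\operatorname{Im}\nu=\sigma\sqrt{1-y^2}+O(\epsilon^4). \tag{16}$$

To remove the truncation, normalize the action on $P$ to one. The action on $H_\pm$ is $O(\epsilon^2)$. So is the action on $R$, where $|\phi_n|\le C|J_n||(V\phi)_n|$. Along a subsequence $N\to\infty$, the eigenvalues converge and the vectors $z$ converge weakly in $\ell^2$. Each row of (12) is a bounded functional of $z$, so the limit is a nonzero solution of the full system satisfying (16). For BBM the mode is smooth: (12) can be written $\phi_n=J_n(\nu+n\cdot\omega)^{-1}(\phi+V\phi)_n$, and this multiplier is $O(1/|n|)$.

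We next show that the instability is nonlinear when $r$ is rational. We use a bootstrap of the type introduced by Guo and Strauss [17]; see [18] for single periodic waves. Choose $\xi$ in (15) commensurate with $k_2$, and let $L$ be a common spatial period. Let $\mathcal Y$ be the space of $L$-periodic functions of zero mean with $\|v\|_{\mathcal Y}^2=\sum|\hat v(\zeta)|^2/|J(\zeta)|$. Standard energy estimates show that (11) is well posed in every Sobolev space, and that solutions of (1) persist while their $H^4$ norm is bounded.

The vectors $k$ and $\omega$ are independent, so there are $\tau>0$ and $x_0$ with $\omega\tau-kx_0\in2\pi\mathbb Z^2$. Define the monodromy of (11) by $\mathcal Mv(\cdot,0)=v(\cdot+x_0,\tau)$. By Parseval's identity the Floquet mode is locally square integrable in time with values in $\mathcal Y$. It therefore gives an eigenvalue of $\mathcal M$ of modulus $e^{\tau\operatorname{Im}\nu}>1$.

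In $\mathcal Y$ the generator of (11) is skew-symmetric except for the entries joining wave numbers of opposite sign. Since $V$ is smooth, those entries form a compact operator. By Duhamel's formula $\mathcal M$ is unitary plus compact, so its spectrum outside the unit circle consists of isolated eigenvalues of finite multiplicity.

Let $e^{\Gamma\tau}>1$ be the spectral radius, $\Pi$ the spectral projection for the eigenvalues of that modulus, and $d+1$ the size of their largest Jordan block. Put $\chi(t)=(1+t)^de^{\Gamma t}$. The linear propagator from $t'$ to $t$ has norm at most $C\chi(t-t')$. Also $\|\Pi\mathcal M^jv_0\|_{\mathcal Y}\ge\chi(j\tau)/C$ for every $v_0$ outside a proper closed subspace, with $C$ depending on $v_0$. We fix a smooth real $v_0$ of this kind.

Suppose that the solution $\eta+v$ of (1) with $v(0)=\delta v_0$ stays within $H^4$-distance one of the torus $\mathcal T=\{U(kx+\varphi):\varphi\in\mathbb T^2\}$. Then $v$ is bounded in $H^4$, and interpolation gives

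$$\big\|\partial_xb(D)[f(\eta+v)-f(\eta)-Vv]\big\|_{\mathcal Y}\le C\|v\|_{H^1}^2\le C\|v\|_{H^{-1/2}}^{4/3}\|v\|_{H^4}^{2/3}\le C\|v\|_{\mathcal Y}^{4/3}.$$

We also have $\int_0^t\chi(t-t')\chi(t')^{4/3}dt'\le C\chi(t)^{4/3}$. By Duhamel's formula and continuity, $v$ differs from the linear solution by $O\big((\delta\chi(t))^{4/3}\big)$ as long as $\delta\chi(t)\le\delta_0$, where $\delta_0$ is small and independent of $\delta$.

Take $\delta=\delta_0/\chi(j\tau)$. At time $j\tau$, after a translation by $jx_0$, the solution is $\eta(\cdot,0)+v$ with $\|v\|_{\mathcal Y}\le C\delta_0$ and $\|\Pi v\|_{\mathcal Y}\ge\delta_0/C$. By (2) and (4), the torus is smoothly embedded. Its tangent vectors $\partial_{\theta_i}U$ are fixed by $\mathcal M$, hence annihilated by $\Pi$. The points of $\mathcal T$ within $O(\delta_0)$ of $\eta(\cdot,0)$ thus differ from it by vectors whose projection is $O(\delta_0^2)$. The solution is therefore at distance at least $\delta_0/C$ from $\mathcal T$, in $\mathcal Y$ and hence in $H^4$. Since $\delta\to0$ as $j\to\infty$, the wave is orbitally unstable.

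Finally we construct the waves (2) for $c=b=(1+\zeta^2)^{-1}$. Small divisors are absent when the ratio $\rho=\Omega(k_1)/\Omega(k_2)$ is rational. Start from such a pair with $\omega_i=\Omega(k_i)$, and put $\Lambda_n=n\cdot\omega/\Omega(n\cdot k)$. Equation (3) reads

$$(\Lambda_n-1)U_n=f(U)_n, \tag{17}$$

with $U_n=0$ if $n\cdot k=0$. The numbers $n\cdot\omega$ form a discrete set, and $|n\cdot k|+|n\cdot\omega|\ge|n|/C$. Hence the nonzero $\Lambda_n$ tend to infinity with $|n|$. The factors $(\Lambda_n-1)^{-1}$, $|n|\ge2$, are then bounded unless $\Lambda_n=1$ for one of finitely many $n$.

On a curve of fixed rational $\rho$, this happens only at isolated points. Indeed, the inverse of $\Omega$ has the expansion $w+w^3+2w^5+\dots$. If $\Lambda_n=1$ held along the whole curve, we would have $n_1\rho^j+n_2=s^j$ for $j=1,3,5$, with $s=n_1\rho+n_2$. This gives $s(s^2-1)(s^2-\rho^2)=0$, and then $|n|\le1$. Condition (7) also fails only at isolated points, because the curve ends at the rational point $(r,k_2)=(\rho,0)$. Moreover $\rho=r(1+k_2^2)/(1+r^2k_2^2)$ increases strictly with $k_2$ at fixed $r$, so $r$ is strictly monotone along each curve. The remaining pairs are therefore dense, even if $r$ is required to be rational.

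Fix one of them and replace $(k,\omega)$ by $(\lambda k,\lambda'\omega)$. Each $\Lambda_n$ is multiplied by

$$\frac{\lambda'}{\lambda}\,\frac{1+\lambda^2(n\cdot k)^2}{1+(n\cdot k)^2},$$

which is analytic and uniformly close to one for $(\lambda,\lambda')$ near $(1,1)$. For a small fixed $\varrho>0$ set

$$U_n=\Big(\frac{a_1}{2\varrho}\Big)^{|n_1|}\Big(\frac{a_2}{2\varrho}\Big)^{|n_2|}u_n,$$

with $u_n=u_{-n}$ real, $u_0=0$, and $u_n=\varrho$ for $|n|=1$. Products of such series become convolutions weighted by monomials in $(a_i/2\varrho)^2$, for which $\ell^1$ is a Banach algebra when $|a_i|\le2\varrho$.

The equations (17) with $|n|\ge2$ are now solved by contraction in the $\ell^1$ ball of radius $\varrho$, analytically in $(a_1^2,a_2^2,\lambda,\lambda')$. In the two remaining equations the right side vanishes at $a_1=a_2=0$. Their Jacobian in $(\lambda,\lambda')$ has rows proportional to $\big((k_i^2-1)/(k_i^2+1),\,1\big)$ and is invertible. The implicit function theorem gives $\lambda,\lambda'=1+O(\epsilon^2)$, and the bound $|U_n|\le(\epsilon/2\varrho)^{|n|}|u_n|$ gives (4).

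We have proved the following.

**Theorem.** *Suppose that the coefficient (10) of Eq. (1) is nonzero. There is $\kappa>0$, depending only on the equation, such that in the triangle $0<k_1<k_2<\kappa$ one has $T\neq0$ and the admissible pairs form an open set of full measure. Fix $M$, $y_0\in(0,1)$ and a compact set of admissible pairs, and let $\epsilon$ be sufficiently small.*

*(i) Every two-phase wave (2)–(4) with such wave numbers is linearly unstable. For each $\xi$ in the band (15) it has a Floquet mode of finite action with growth rate (16). All but a fraction $O(\epsilon^2)$ of the action lies in the two side bands near $p$ and $q$.*

*(ii) If $k_1/k_2$ is rational, the wave is nonlinearly unstable in $H^4$, modulo shifts of both phases, under perturbations whose period is a fixed multiple of its own.*

*(iii) For the BBM equation such waves exist. Each pair in a dense set of admissible pairs with $k_1/k_2$ rational gives waves of all small amplitudes $a_1,a_2$, with the same ratio $k_1/k_2$ and wave numbers shifted by $O(\epsilon^2)$.*

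By (6), (10) and (14), the growth rate at the centre of the band is, in the long-wave limit,

$$\sigma\sim\frac{|T_0|}{16}\,(k_2-k_1)\sqrt{\frac{2k_2}{2k_2-k_1}}\;a_1a_2^2.$$

Hur and Pandey [19] proved that a single sufficiently small periodic BBM wave with wave number below $2\sqrt{3/5}$ is spectrally stable to square-integrable perturbations. The growing modes are therefore produced by the interaction of the two trains. In the usual reading of (5), the shorter carrier gives up two quanta of action for each one gained by the longer carrier and by each side band. This has the sign of the decay seen in [2].

The result has limitations. For the Whitham and generalized KdV equations we have not proved that exact two-phase waves exist. There the theorem applies to every such wave, and part (i) also applies to the Stokes series truncated at third order, since its proof uses (3) only to that accuracy. The Euler equations are not covered, and the value of $T_0$ depends on the model. The growth is slow, and we have studied neither its saturation nor a sloping bottom, so we do not claim a quantitative explanation of the experiments.

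The authors of [3] asked how their unstable solutions appear in the inverse scattering description of KdV. For the instability found here, the connection with integrability is explicit: the long-wave growth rate is proportional to the first obstacle to mapping the equation onto the KdV hierarchy.
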